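\documentclass[envcountsame]{llncs}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\Oh}{{\mathcal{O}}}

\begin{document}
\title{Exponential Kempe distances in degenerate graphs of bounded treewidth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle
\sloppy

\begin{abstract}
A Kempe change exchanges two colors on a connected component of the subgraph that they induce in a properly colored graph. Las Vergnas and Meyniel proved in 1981 that Kempe changes connect all $k$-colorings of a $(k-1)$-degenerate graph. Their argument gives sequences of exponential length. A quadratic bound has been conjectured and is known for graphs of treewidth at most $k-1$, but even a polynomial bound has remained open in general. We show that there is none. For every $k\geq 3$, we construct $(k-1)$-degenerate graphs on $n$ vertices, of treewidth at most $k+2$ and bandwidth $\Oh(k)$, with two $k$-colorings that differ on only three vertices and are $2^{\Omega(n)}$ Kempe changes apart. We also show that on $(k-1)$-degenerate graphs of bounded treewidth, where a transformation always exists, computing the length of a shortest one is PSPACE-hard, even to within a factor of $2^{n^{1-\varepsilon}}$. Both results rest on a gadget of constant size that doubles the number of times a vertex is forced to change color.
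\end{abstract}

\section{Introduction}
In a {\em reconfiguration problem}, the feasible solutions of an instance are the nodes of a graph whose edges correspond to elementary modifications, and one asks which solutions are connected and how far apart they are~\cite{H13}. The oldest such modification for graph colorings is the {\em Kempe change}~\cite{K79}, which exchanges two colors on one component of the subgraph they induce. It is a basic tool in the theory of coloring~\cite{M07} and underlies the Wang--Swendsen--Koteck\'y algorithm for sampling colorings~\cite{WSK89}.

Deciding whether two solutions are connected is often PSPACE-complete, in particular for Kempe changes~\cite{BHI20,Ho26}. Mouawad et al.~\cite{MNRW14} and Wrochna~\cite{W18} showed that for many problems, hardness and exponential distances persist on graphs of bounded treewidth. The instances in such proofs are rigid enough for the solution space to fall apart. One may therefore hope that distances are short whenever the input is so sparse that the solution space is {\em guaranteed} to be connected. For the recoloring of single vertices this is true. Cereceda~\cite{C07} conjectured that any two $k$-colorings of a $(k-2)$-degenerate graph are at distance $\Oh(n^2)$, and Bousquet and Heinrich~\cite{BH22} proved a polynomial bound for every fixed $k$.

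Here we consider the corresponding question for Kempe changes, which need one color fewer. By a theorem of Las Vergnas and Meyniel~\cite{LM81}, Kempe changes connect all $k$-colorings of a $(k-1)$-degenerate graph. This fails for $k$-degenerate graphs. The proof is an induction in which each vertex may double the length of the sequence. It has been conjectured that $\Oh(n^2)$ changes always suffice (see~\cite{BBFJ19,BDL24,DFK23}), and Bonamy, Delecroix, and Legrand-Duchesne~\cite{BDL24} highlighted the question of whether any polynomial bound holds. They proved a bound of $\Oh(kn^2)$ for graphs of treewidth at most $k-1$, as well as polynomial bounds under restrictions on the maximum degree or the maximum average degree. Deschamps et al.~\cite{DFK23} proved a polynomial bound for $5$-colorings of planar graphs. To our knowledge, no superquadratic lower bound was known for $(k-1)$-degenerate graphs.

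In Section~\ref{sec-exp}, we refute the conjecture and answer the question in the negative for every $k\geq 3$. The largest distance between two $k$-colorings of a $(k-1)$-degenerate graph is $2^{\Theta(n)}$, so the bound of Las Vergnas and Meyniel is optimal up to the base of the exponential. The lower bound holds for graphs of bandwidth $\Oh(k)$ and treewidth at most $k+2$, only three more than the treewidth for which the quadratic bound is known. It holds for two colorings that differ on a single triangle, and even if one step may exchange two colors on any number of components.

The construction is developed in Section~\ref{sec-gadgets}. If a vertex changes from color $a$ to color $c$ and then to a third color $b$, it can force an exchange of $a$ and $b$ to take place in between. We show how to collect these additional exchanges on a single vertex, so that the process can be repeated with a gadget of constant size. Repeating it gives a {\em lock}, which keeps a chosen vertex away from a chosen color for an exponential number of steps without increasing the degeneracy.

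In Section~\ref{sec-hard}, we combine locks with the \textsc{$H$-Word Reconfiguration} problem of~\cite{MNRW14,W18}. We prove that deciding whether two $k$-colorings are at distance at most $\ell$ is PSPACE-complete on $(k-1)$-degenerate graphs of bounded treewidth, and that it is equally hard to approximate the distance within a factor of $2^{n^{1-\varepsilon}}$. Thus the hardness of shortest reconfiguration on graphs of bounded treewidth does not depend on any difficulty in deciding reachability.

\section{Preliminaries}\label{sec-prelim}
All graphs are finite and simple, and $n$ denotes the number of vertices. We refer to Diestel~\cite{D17} for standard notions, including tree decompositions and treewidth. A graph is {\em $d$-degenerate} if its vertices can be ordered so that each has at most $d$ earlier neighbors. It has {\em bandwidth} at most $b$ if its vertices can be ordered so that the positions of adjacent vertices differ by at most $b$.

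Throughout, $k\geq 3$, and a {\em coloring} is a proper coloring with colors from $\{1,\dots,k\}$. For distinct colors $a$ and $b$, an {\em $\{a,b\}$-chain} is a component of the subgraph induced by the vertices colored $a$ or $b$. A {\em Kempe change} exchanges $a$ and $b$ on one $\{a,b\}$-chain, and a {\em swap} exchanges them on any union of $\{a,b\}$-chains. Recoloring a single vertex is a Kempe change, and every Kempe change is a swap. The {\em Kempe distance} between two colorings is the least number of Kempe changes transforming one into the other.

\begin{definition}
For fixed $k$, \textsc{Kempe Distance} is the following problem. Given a graph $G$, two $k$-colorings $\alpha$ and $\beta$ of $G$, and an integer $\ell$ in binary, is the Kempe distance between $\alpha$ and $\beta$ at most $\ell$?
\end{definition}

Statements marked with a star are proved in the appendix.

\begin{proposition}[* Las Vergnas and Meyniel~\cite{LM81}]\label{prop-upper}
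Any two $k$-colorings of a $(k-1)$-degenerate graph are at Kempe distance less than $2^n$.
\end{proposition}

Each of our graphs starts as a clique $r_1,\dots,r_k$, called the {\em base frame}, and is extended by two operations.
\begin{enumerate}
\item[(1)] {\em Copying a frame} $r_1,\dots,r_k$ adds vertices $r'_1,\dots,r'_k$ in this order, with $r'_i$ adjacent to $r'_1,\dots,r'_{i-1},r_{i+1},\dots,r_k$. The new clique is again called a frame.
\item[(2)] Adding a {\em signal vertex} adds a vertex adjacent to the members $r_4,\dots,r_k$ of some frame and to at most two further existing vertices, its {\em parents}. We write $x * y$ for a new signal vertex with parents $x$ and $y$.
\end{enumerate}
Every vertex has at most $k-1$ earlier neighbors. Hence the resulting graph is $(k-1)$-degenerate, and a coloring of the vertices created up to any point extends greedily to the whole graph.

A coloring is {\em normal} if each vertex $r_i$ of the base frame has color $i$. When a frame is copied, $r'_i$ sees every color except that of $r_i$. So in a normal coloring every copy of $r_i$ has color $i$, and every signal vertex has a color in $\{1,2,3\}$. Copies serve only to keep the bandwidth and treewidth small. Inside a gadget, $r_i$ refers to the most recent frame.

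A {\em run} of length $L$ is a sequence of normal colorings, indexed by the {\em times} $0,\dots,L$, in which each coloring is obtained from the previous one by a swap. A step that exchanges $a$ and $b$ has {\em type} $\{a,b\}$. The only property of runs that our lower bounds use is that all vertices changing color in one step do so between the same two colors.

\begin{lemma}\label{lem-normal}
If $L$ swaps transform a normal coloring $\alpha$ into a normal coloring $\beta$, then there is a run of length $L$ from $\alpha$ to $\beta$.
\end{lemma}

\begin{proof}
Rename the colors of each coloring in the sequence so that it becomes normal. This leaves $\alpha$ and $\beta$ unchanged. Consider one step, and name the colors so that the coloring before the step is normal. Say that $a$ and $b$ are exchanged on a union $K$ of chains. As $r_a$ and $r_b$ are adjacent, $K$ contains both or neither. If it contains neither, the new coloring is already normal. If it contains both, the renaming exchanges $a$ and $b$ everywhere, and the combined effect is the swap on all $\{a,b\}$-chains outside $K$.
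\qed
\end{proof}

\section{Doubling gadgets}\label{sec-gadgets}
In this section we fix an arbitrary run, and $a,b,c$ always denote the colors $1,2,3$ in some order. We write $[s,t]$ for the set of times from $s$ to $t$.

\subsection{Passages}
A vertex that alternates between two colors is of no use to us, since the rest of the graph can follow it by swaps of a single type. We count instead how often a vertex is taken through all three colors.

\begin{definition}
A {\em passage} of a signal vertex $v$ {\em through} $c$ is an interval $[s,t]$, with $t\geq s+2$, such that $v$ has color $c$ throughout the {\em interior} $[s+1,t-1]$, color $a$ at one of the times $s$ and $t$, and color $b$ at the other. We let $N_c(v)$ be the number of passages of $v$ through $c$.
\end{definition}

The interior of a passage is a maximal interval on which $v$ has color $c$. Distinct passages of $v$ through $c$ therefore have disjoint interiors, and the run has length at least $2N_c(v)$. The definition is invariant under reversing the run, so we may choose the direction of time when analyzing a single passage. Our first lemma produces passages.

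\begin{lemma}\label{lem-elbow}
Let $z=x*y$. Suppose that throughout an interval $I$, the color of $x$ is in $\{a,c\}$, the color of $y$ is in $\{b,c\}$, and $x$ and $y$ do not both have color $c$. If $x$ has color $c$ at one end of $I$ and $y$ has color $c$ at the other, then $z$ has a passage through $c$ contained in $I$.
\end{lemma}

\begin{proof}
At each time in $I$, the colors of $(x,y,z)$ are
\[(c,b,a),\qquad (a,b,c),\qquad\text{or}\qquad (a,c,b).\]
The first and the last triple occur at the two ends of $I$. They cannot occur at consecutive times, because $x$ would change between $a$ and $c$ while $y$ changes between $b$ and $c$. A shortest subinterval of $I$ containing both is thus a passage of $z$ through $c$.
\qed
\end{proof}

\subsection{Splitting and merging}
The next gadget turns one passage into two passages through different colors.

\begin{definition}
Given a signal vertex $v$ and a color $c$, the {\em split operation} adds the two vertices $m=v*r_c$ and $w=v*m$. We denote $w$ by $split_c(v)$.
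\end{definition}

\begin{lemma}\label{lem-split}
Let $w=split_c(v)$.
\begin{enumerate}
\item[(1)] At every time, exactly one of $v$ and $w$ has color $c$.
\item[(2)] Let $[s,t]$ be a passage of $v$ through $c$, with color $a$ at time $s$ and color $b$ at time $t$. Then $w$ has colors $c,a,b,c$ at times $s,s+1,t-1,t$, respectively.
\item[(3)] $N_a(w)\geq N_c(v)$ and $N_b(w)\geq N_c(v)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The triangle $v,m,w$ uses all of the colors $1,2,3$, and $m$ never has color $c$. This proves (1).

For (2), the colors of $(v,m,w)$ at time $s$ are $(a,b,c)$. The next step has type $\{a,c\}$, so $m$ keeps color $b$ and the colors become $(c,b,a)$. Symmetrically, the colors are $(b,a,c)$ at time $t$ and $(c,a,b)$ at time $t-1$.

By (1) and (2), on $[s+1,t-1]$ the vertex $w$ uses only $a$ and $b$, starting with $a$ and ending with $b$, and it has color $c$ immediately before and after. Its first stay at $a$ gives a passage through $a$, and its last stay at $b$ gives a passage through $b$. The interiors of both lie in $[s+1,t-1]$, so distinct passages of $v$ give distinct passages of $w$. This proves (3).
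\qed
\end{proof}

Splitting alone gains nothing when it is repeated, as each split responds only to passages through one color. We therefore need to add up the passages of two vertices.

\begin{definition}\label{def-merge}
Given adjacent signal vertices $w$ and $w'$, the {\em merge operation} adds the following eleven vertices, counting two for each split:
\begin{gather*}
x=split_1(w),\qquad y=split_1(w'),\\
p=x*r_3,\qquad p'=x*r_2,\qquad q=y*r_3,\qquad q'=y*r_2,\\
u=p*q',\qquad u'=p'*q,\qquad z=u*u'.
\end{gather*}
We denote $z$ by $merge(w,w')$.
\end{definition}

The idea is that while one of $w$ and $w'$ has color $1$, the half of the gadget belonging to the other is forced to stand still, and so transmits the activity of the first half to $z$.

\begin{lemma}\label{lem-merge}
If $z=merge(w,w')$, then $N_1(z)\geq N_1(w)+N_1(w')$.
\end{lemma}

\begin{proof}
Let $[s,t]$ be a passage of $w$ through $1$, and let $I=[s+1,t-1]$. We show that $z$ has a passage through $1$ contained in $I$. We may assume that $w$ has color $2$ at time $s$ and color $3$ at time $t$. So the first step of the passage has type $\{1,2\}$ and the last has type $\{1,3\}$.

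Throughout $I$, the neighbor $w'$ of $w$ does not have color $1$. By Lemma~\ref{lem-split}(1), $y$ has color $1$, and hence $q$ has color $2$ and $q'$ has color $3$. It follows that throughout $I$,
\[\text{$p$ and $u$ use the two colors $1,2$},\qquad \text{$p'$ and $u'$ use the two colors $1,3$}.\]
Moreover, $x$ has color $2$ or $3$ throughout $I$. In the first case $p$ has color $1$, and in the second $p'$ has color $1$. So $u$ and $u'$ never both have color $1$ during $I$.

At time $s$, the vertex $x$ has color $1$, so $p'$ has color $3$. The next step has type $\{1,2\}$, so $p'$ still has color $3$ at time $s+1$, and then $u'$ has color $1$. Likewise, $x$ has color $1$ at time $t$, so $p$ has color $2$. The preceding step has type $\{1,3\}$, so $p$ has color $2$ at time $t-1$, and then $u$ has color $1$. Lemma~\ref{lem-elbow}, applied to $z=u*u'$ with $(a,b,c)=(2,3,1)$, gives the required passage.

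The gadget is symmetric under exchanging $(w,x,p,p',u)$ with $(w',y,q,q',u')$, so the interior of each passage of $w'$ through $1$ also contains a passage of $z$ through $1$. Since $w$ and $w'$ are adjacent, the interiors of all their passages through $1$ are pairwise disjoint. The passages of $z$ that we found are therefore distinct.
\qed
\end{proof}

\begin{definition}\label{def-stage}
A {\em stage} with {\em input} $v$ first adds
\[w=split_2(v),\qquad w'=split_3(w),\qquad z=merge(w,w'),\]
then copies the current frame, and finally adds its {\em output} $v'=split_1(z)$.
\end{definition}

The merge is permitted because $w$ is a parent of $w'$. A stage has $17$ signal vertices and $k$ frame vertices.

\begin{lemma}\label{lem-stage}
If a stage has input $v$ and output $v'$, then $N_2(v')\geq 2N_2(v)$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem-split}(3) gives $N_1(w)\geq N_2(v)$ and $N_1(w')\geq N_3(w)\geq N_2(v)$. Together with Lemma~\ref{lem-merge}, it then gives
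$N_2(v')\geq N_1(z)\geq N_1(w)+N_1(w')\geq 2N_2(v)$.
\qed
\end{proof}

\subsection{Locks}
We now arrange that a single use of a color triggers a long chain of stages.

\begin{definition}
Let $f$ be a signal vertex. A {\em lock of depth $j$ on $f$ against color $3$} is built, starting from the base frame, by adding
\[g=f*r_1,\qquad h=g*r_3,\qquad v_0=g*h,\]
followed by $j$ stages, the $i^{th}$ of which has input $v_{i-1}$ and output $v_i$. The lock is {\em closed} in a normal coloring if $g$ has color $3$ and $h$ has color $2$. Locks against colors $1$ and $2$ are obtained by permuting the roles of $1,2,3$.
\end{definition}

A lock has $(k+17)j+3$ vertices. Apart from edges to the base frame, its only edge to the rest of the graph is $fg$. We fix one closed coloring of the lock by coloring $g$ and $h$ as prescribed and continuing greedily, and call it the {\em standard} coloring. The standard coloring of a lock against $c$ is compatible with every normal coloring of the rest of the graph in which $f$ does not have color $c$.

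\begin{lemma}\label{lem-lock}
Consider a lock of depth $j$ on $f$ against $c$ that is closed at time $0$ of a run. If $f$ has color $c$ at some time, then the run has length at least $2^{j+1}$.
\end{lemma}

\begin{proof}
By symmetry, let $c=3$. The adjacent vertices $g$ and $h$ always have colors in $\{3,2\}$ and $\{1,2\}$, respectively. At time $0$, the vertex $h$ has color $2$. When $f$ has color $3$, the vertex $g$ has color $2$. By Lemma~\ref{lem-elbow}, $N_2(v_0)\geq 1$, and by Lemma~\ref{lem-stage}, $N_2(v_j)\geq 2^j$.
\qed
\end{proof}

\begin{lemma}[*]\label{lem-width}
The subgraph induced by the base frame, a signal vertex $f$, and a lock on $f$ has a tree decomposition of width at most $k+2$ in which one bag contains $f$ and the base frame.
\end{lemma}

\section{Exponential distances}\label{sec-exp}
A single lock is enough to separate two colorings that are almost equal.

\begin{theorem}\label{th-exp}
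For all $k\geq 3$ and $j\geq 0$, there is a $(k-1)$-degenerate graph with $(k+17)j+k+6$ vertices, treewidth at most $k+2$, and bandwidth at most $2k+34$ that has two $k$-colorings $\alpha$ and $\beta$ with the following properties.
\begin{enumerate}
\item[(1)] They differ only on the three vertices of a triangle.
\item[(2)] Transforming $\alpha$ into $\beta$ takes at least $2^{j+1}$ swaps, and in particular at least $2^{j+1}$ Kempe changes.
\end{enumerate}
\end{theorem}

\begin{proof}
To the base frame, add a signal vertex $x$ whose only parent is $r_2$, then $y=x*r_1$ and $f=x*y$, and then a lock of depth $j$ on $f$ against color $3$. Let $\alpha$ and $\beta$ be the normal colorings in which the lock has its standard coloring and $(x,y,f)$ has colors $(3,2,1)$ and $(1,3,2)$, respectively.

By Lemma~\ref{lem-normal}, it suffices to bound the length of a run from $\alpha$ to $\beta$. The adjacent vertices $x$ and $y$ always have colors in $\{1,3\}$ and $\{2,3\}$, respectively. At the start $x$ has color $3$, and at the end $y$ has color $3$. By Lemma~\ref{lem-elbow}, $f$ has color $3$ at some time, and (2) follows from Lemma~\ref{lem-lock}.

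The graph is $(k-1)$-degenerate by construction. To bound the treewidth, attach a bag consisting of $x$, $y$, $f$, and the base frame to the decomposition of Lemma~\ref{lem-width}. To bound the bandwidth, order the vertices as they were created, and divide them into the initial $k+6$ vertices and the $j$ stages. Each block has at most $k+17$ vertices, and every edge lies within one block or joins two consecutive blocks.
\qed
\end{proof}

The number three in (1) cannot be lowered. If two colorings differ on two vertices, then either these can be recolored one after the other, or they exchange their colors and form a chain.

Without the bounds on the width, the exponent does not depend on $k$.

\begin{corollary}\label{cor-extremal}
Let $D_k(n)$ be the largest Kempe distance between two $k$-colorings of a $(k-1)$-degenerate graph on $n$ vertices. For $k\geq 3$ and $n\geq k+6$,
\[2^{(n-k-6)/17}\;\leq\; D_k(n)\;<\;2^n.\]
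\end{corollary}

\begin{proof}
The upper bound is Proposition~\ref{prop-upper}. For the lower bound, omit the copying of frames from the construction of Theorem~\ref{th-exp} and use the base frame in all stages. The proof of (2) is unaffected, and the graph has $17j+k+6$ vertices. Take $j=\lfloor (n-k-6)/17\rfloor$ and add isolated vertices.
\qed
\end{proof}

Theorem~\ref{th-exp} also limits sampling algorithms. Consider any Markov chain on the $k$-colorings of its graph whose transitions are swaps. After fewer than $2^j$ steps, the distributions started at $\alpha$ and at $\beta$ have disjoint supports, so one of them is at total variation distance at least $1/2$ from the uniform distribution. Slow mixing of the Wang--Swendsen--Koteck\'y algorithm was previously shown by {\L}uczak and Vigoda~\cite{LV05} by means of bottlenecks. On our graphs, no choice of transition probabilities can avoid it.

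\section{PSPACE-completeness}\label{sec-hard}
Locks impose lists of allowed colors for an exponential amount of time. We use them to simulate a problem whose solution space is disconnected.

Let $H=(\Sigma,E)$ be a digraph, possibly with loops. An {\em $H$-word} is a word over $\Sigma$ in which each pair of consecutive symbols is an arc of $H$. In \textsc{$H$-Word Reconfiguration}, we are given two $H$-words of the same length and must decide whether they are joined by a sequence of $H$-words in which consecutive words differ in one position.

\begin{theorem}[Mouawad et al.~\cite{MNRW14}, Wrochna~\cite{W18}]\label{th-word}
For some fixed digraph $H$, \textsc{$H$-Word Reconfiguration} is PSPACE-complete.
\end{theorem}

We fix this digraph, with $\Sigma=\{1,\dots,\sigma\}$ and $\sigma\geq 2$, and an instance consisting of two $H$-words $s$ and $t$ of length $N$.

\subsection{From words to ternary variables}
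We introduce variables $x_{i,a}$ with values in $\{1,2,3\}$, for $1\leq i\leq N$ and $a\in\Sigma$. The value $2$ means that symbol $a$ is selected at position $i$. The values $1$ and $3$ point towards smaller and larger symbols, respectively. An assignment is {\em valid} if, for all meaningful indices,
\begin{enumerate}
\item[(V1)] $x_{i,1}\neq 1$ and $x_{i,\sigma}\neq 3$,
\item[(V2)] $(x_{i,a},x_{i,a+1})\neq(3,1)$, and
\item[(V3)] $(x_{i,a},x_{i+1,b})\neq(2,2)$ whenever $(a,b)\notin E$.
\end{enumerate}
We call the conditions in (V2) and (V3) {\em binary constraints}. For an $H$-word $w$, let $A_w$ be the valid assignment in which $x_{i,a}$ is $3$, $2$, or $1$ according to whether $a<w_i$, $a=w_i$, or $a>w_i$. A {\em move} changes one variable and leads from a valid assignment to a valid assignment.

\begin{lemma}\label{lem-variables}
If $(s,t)$ is a yes-instance, then at most $\sigma^{N+1}$ moves transform $A_s$ into $A_t$. Otherwise, no sequence of moves does.
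\end{lemma}

\begin{proof}
A shortest sequence of $H$-words has fewer than $\sigma^N$ steps. Consider a step that changes position $i$ from $a$ to $b$. By reversibility, assume $a<b$. Set $x_{i,b}$ to $2$, and then set $x_{i,b-1},\dots,x_{i,a}$ to $3$ in this order. These are at most $\sigma$ moves, and they transform the assignment of the first word into that of the second.

Conversely, in a valid assignment some symbol is selected at each position $i$. Otherwise (V1) would give $x_{i,1}=3$ and $x_{i,\sigma}=1$, and some $3$ would be followed by a $1$, contrary to (V2). By (V3), the smallest selected symbols form an $H$-word. This word is $w$ for the assignment $A_w$, and a move changes it in at most one position.
\qed
\end{proof}

\subsection{From variables to colorings}
We encode the binary constraints by paths with lists of size two. Such forbidding paths are due to Bonsma and Cereceda~\cite{BC09}, and lists also underlie the hardness proof for Kempe changes of Bonamy et al.~\cite{BHI20}. In this subsection, the colors $1,2,3$ are read modulo $3$.

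For an integer $j$, we build a graph $G_j$. To the base frame, we add a signal vertex without parents for each variable, and we identify the value of the variable with the color of this vertex. For each binary constraint $(x,x')\neq(c,c')$, we choose $L\in\{2,3,4\}$ with $c+L\equiv c'$ and add signal vertices $p_1,\dots,p_L$ so that $x,p_1,\dots,p_L,x'$ is a path. Each of them has at most two parents. Finally, we add locks of depth $j$:
\begin{itemize}
\item on each $x_{i,1}$ against color $1$, and on each $x_{i,\sigma}$ against color $3$;
\item on each path vertex $p_h$ against color $c+h+1$.
\end{itemize}
A normal coloring is {\em lawful} if no locked vertex has the color that its lock is against.

Consider the path of a constraint $(x,x')\neq(c,c')$ in a lawful coloring. Each $p_h$ has either its {\em low} color $c+h-1$ or its {\em high} color $c+h$. The high color of $p_h$ is the low color of $p_{h+1}$, and this is the only possible conflict between them. So the coloring of the path is described by a {\em threshold} $\theta\in\{0,\dots,L\}$ such that $p_1,\dots,p_\theta$ are low and the remaining vertices are high. The ends of the path impose exactly the following conditions:
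\[
\begin{array}{l@{\qquad\qquad}l}
x=c \ \text{ requires }\ \theta=0, & x'=c' \ \text{ requires }\ \theta=L,\\
x=c+1 \ \text{ requires }\ \theta\geq 1, & x'=c'-1 \ \text{ requires }\ \theta\leq L-1.
\end{array}
\]
As $L\geq 2$, the {\em admissible} thresholds for given values of $x$ and $x'$ form an interval, which is empty if and only if $(x,x')=(c,c')$. Hence the assignments induced by lawful colorings are exactly the valid ones. Reversing the path and negating the colors exchanges the roles of $x$ and $x'$.

Let $\alpha$ and $\beta$ be lawful colorings that induce $A_s$ and $A_t$, respectively, and in which every lock has its standard coloring.

\begin{lemma}\label{lem-yes}
There is an integer $C$, depending only on $H$, such that if $(s,t)$ is a yes-instance, then the Kempe distance between $\alpha$ and $\beta$ is at most $2^{CN}$.
\end{lemma}

\begin{proof}
We use only lawful colorings and never recolor a vertex of a frame or a lock. A locked vertex has just one neighbor in its lock, and that neighbor has the forbidden color. So when we exchange two colors allowed at a locked vertex, the chain does not enter its lock.

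Colorings with consecutive admissible thresholds differ on one vertex. We can therefore move the threshold of a path to any admissible value by at most four Kempe changes, altering nothing else.

Consider a move that changes a variable $x$ from $a$ to $b$. We first prepare the path of each constraint containing $x$. By symmetry, write the constraint as $(x,x')\neq(c,c')$.
\begin{itemize}
\item Suppose that $\{a,b\}=\{e,c+2\}$ with $e\in\{c,c+1\}$. Choose a threshold that is admissible for $x=e$. One exists since the move is between valid assignments, and it is also admissible for $x=c+2$. The color of $p_1$ is now the element of $\{c,c+1\}$ other than $e$, which is not in $\{a,b\}$.
\item Suppose that $\{a,b\}=\{c,c+1\}$. Then $x'\neq c'$, so we may choose $\theta=0$ if $a=c$ and $\theta=1$ if $a=c+1$. Now $p_1$ has color $b$, and $p_2$ has its high color $c+2$, which is not in $\{a,b\}$.
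\end{itemize}
After these preparations, the $\{a,b\}$-chain of $x$ consists of $x$ and the vertices $p_1$ from the second case. The Kempe change on this chain performs the move and keeps the coloring lawful.

Each variable is in at most $2\sigma+2$ binary constraints, so a move costs at most $8\sigma+9$ Kempe changes. By Lemma~\ref{lem-variables}, at most $\sigma^{N+1}$ moves are needed. Setting the thresholds to those of $\beta$ takes $\Oh(\sigma^2N)$ further changes.
\qed
\end{proof}

\begin{lemma}\label{lem-no}
If $(s,t)$ is a no-instance, then transforming $\alpha$ into $\beta$ takes at least $2^{j+1}$ swaps.
\end{lemma}

\begin{proof}
Suppose not. By Lemma~\ref{lem-normal}, there is a run of length less than $2^{j+1}$ from $\alpha$ to $\beta$. By Lemma~\ref{lem-lock}, all of its colorings are lawful, so they induce valid assignments.

One step of the run may change several variables. We claim that changing them one at a time, in any order, is a sequence of moves. Condition (V1) is clearly preserved. If a constraint $(x,x')\neq(c,c')$ were violated, then we would have $x=c$ in one of the two colorings of the step and $x'=c'$ in the other. The threshold of its path would then change between $0$ and $L$ in this step. In particular, $p_1$ would change between $c$ and $c+1$ while $p_2$ changes between $c+1$ and $c+2$, which is impossible in one swap.

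Thus moves transform $A_s$ into $A_t$, contradicting Lemma~\ref{lem-variables}.
\qed
\end{proof}

\begin{theorem}\label{th-hard}
There is a constant $b$ such that for every fixed $k\geq 3$, the following hold on $(k-1)$-degenerate graphs of treewidth at most $k+b$.
\begin{enumerate}
\item[(1)] \textsc{Kempe Distance} is PSPACE-complete.
\item[(2)] For every $\varepsilon>0$, it is PSPACE-hard to approximate the Kempe distance between two $k$-colorings within a factor of $2^{n^{1-\varepsilon}}$.
\end{enumerate}
\end{theorem}

\begin{proof}
We can guess the Kempe changes one at a time while counting them in binary, so the problem is in PSPACE by Savitch's theorem~\cite{S70}.

The graph $G_j$ is $(k-1)$-degenerate by construction. For $j\geq 1$ it has $\Oh(Nj)$ vertices, and $G_j$, $\alpha$, and $\beta$ can be computed in time polynomial in $N$ and $j$. To obtain a tree decomposition, take a path of bags in which the $i^{th}$ bag contains the base frame and the variables of positions $i$ and $i+1$. For each binary constraint, attach to a bag containing its two variables a new bag consisting of the base frame and the at most six vertices of its path. For each lock, attach the decomposition of Lemma~\ref{lem-width} to a bag containing the locked vertex. The width is at most $k+\max(2\sigma,6)$.

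For (1), take $j=CN$ and $\ell=2^{CN}$, and apply Theorem~\ref{th-word} and Lemmas~\ref{lem-yes} and~\ref{lem-no}.

For (2), assume $\varepsilon<1$ and take $j=N^m$ for a fixed integer $m>1/\varepsilon$. The distance is at most $2^{CN}$ for yes-instances and more than $2^{N^m}$ for no-instances. Since $n=\Oh(N^{m+1})$ and $(m+1)(1-\varepsilon)<m$, we have $N^m-CN>n^{1-\varepsilon}$ for all sufficiently large $N$. An approximation within a factor of $2^{n^{1-\varepsilon}}$ therefore distinguishes the two cases.
\qed
\end{proof}

By Proposition~\ref{prop-upper}, a factor of $2^n$ is trivially achievable, so the exponent $1-\varepsilon$ in (2) cannot be replaced by $1$.

\section{Conclusion}
For every fixed $k\geq 3$, degeneracy now separates three regimes for Kempe changes between $k$-colorings. Distances are polynomial at degeneracy at most $k-2$~\cite{BH22}, finite but possibly exponential at degeneracy $k-1$, and possibly infinite at degeneracy $k$. In terms of treewidth, the quadratic bound at $k-1$~\cite{BDL24} and Theorem~\ref{th-exp} leave open the $(k-1)$-degenerate graphs of treewidth $k$ and $k+1$. Our gadgets are not planar, and it would be interesting to know whether distances are polynomial for $3$-colorings of planar $2$-degenerate graphs. Finally, our results do not decide Cereceda's conjecture. With one more color, the idle half of a merge gadget is no longer forced to stand still, so a counterexample would need a different mechanism.

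\appendix
\section*{Appendix}
\renewcommand{\thesubsection}{\Alph{subsection}}

\subsection{Details omitted from Section~\ref{sec-prelim}}
\subsubsection{Proof of Proposition~\ref{prop-upper}}
\begin{proof}
We recall the argument of~\cite{LM81} in order to make the bound explicit. We show by induction on $n$ that $2^n-1$ changes suffice. This is clear for $n=1$. Otherwise, let $v$ be a vertex of degree at most $k-1$ in the graph $G$, and take a sequence of at most $2^{n-1}-1$ changes between the restrictions of the two colorings to $G-v$.

Consider a change in this sequence, on an $\{a,b\}$-chain $K$ of $G-v$. If $v$ has neither color, then $K$ is a chain of $G$. So suppose that $v$ has color $a$. If at most one neighbor of $v$ has color $b$, then $K$ or $K\cup\{v\}$ is a chain of $G$. If at least two have color $b$, then the neighbors of $v$ use at most $k-2$ colors, including $b$. We can then first recolor $v$ with a color outside $\{a,b\}$, after which $K$ is a chain of $G$.

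Each change is thus simulated by at most two changes in $G$. One more gives $v$ its final color, for a total of at most $2(2^{n-1}-1)+1=2^n-1$.
\qed
\end{proof}

\subsection{Details omitted from Section~\ref{sec-gadgets}}
\subsubsection{Proof of Lemma~\ref{lem-width}}
\begin{proof}
By symmetry, assume that the lock is against color $3$. Let $F_0$ be the base frame. We build a path of bags, starting with $F_0\cup\{f,g,h\}$ and $F_0\cup\{g,h,v_0\}$. We maintain that the last bag contains the current frame and the input of the next stage.

Consider a stage, with vertices named as in Definitions~\ref{def-merge} and~\ref{def-stage}. Let $F=\{r_1,\dots,r_k\}$ be the frame at its start, let $F^-=F\setminus\{r_1\}$, and let $F'=\{r'_1,\dots,r'_k\}$ be the copy of $F$. For a vertex $o$ produced by a split, let $m(o)$ be the other vertex added by that split. We extend the path by the following bags, in this order:
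\begin{align*}
B_1&=F\cup\{v,m(w),w\}, & B_2&=F\cup\{w,m(w'),w'\},\\
B_3&=F\cup\{w,w',x\}, & B_4&=F\cup\{w',x,y\},\\
B_5&=F^-\cup\{x,y,u,u'\}, & B_6&=F^-\cup\{u,u',z\},
\end{align*}
then the bags $\{z,r'_1,\dots,r'_i,r_{i+1},\dots,r_k\}$ for $i=1,\dots,k$, and finally the bag $F'\cup\{z,m(v'),v'\}$.

The remaining vertices of the stage are $m(x)$, $m(y)$, $p$, $p'$, $q$, and $q'$. Each has exactly $k$ neighbors. Those of $m(x)$ lie in $B_3$, those of $m(y)$ lie in $B_4$, and those of the other four lie in $B_5$. For each of the six vertices, we attach its closed neighborhood as a leaf to the corresponding bag.

Every edge is now contained in a bag, the bags containing any given vertex form a subtree, and no bag has more than $k+3$ vertices.
\qed
\end{proof}

\end{document}
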